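\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Xc}{X_{2l}^{\rm conv}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Plateau problem behind the relaxed area of the vortex map:\\
a short proof by comparison with the catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

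\begin{document}
\maketitle

\begin{abstract}
The singular part of the relaxed area of the vortex map is the value of a
non-parametric Plateau problem with a partially free boundary. We give a short
proof of the theorems of Bellettini, Elshorbagy and Scala on the existence and
regularity of its minimizers and on the equivalence of its four formulations.
A comparison with the classical catenoid reduces all formulations to a single
functional. Steiner symmetrization then shows that the free boundary is an
interior curve of a minimal graph in another direction. Neither the parametric
Plateau problem nor any boundary regularity theorem is needed.
\end{abstract}

\noindent{\bf Key words:} Relaxation, minimal graphs, free boundary, catenoid,
Steiner symmetrization.

\vspace{2mm}
\noindent{\bf AMS (MOS) subject classification:} 49Q05, 49Q20, 49J45, 35R35.

\section{Introduction}

Fix $l>0$, and let $u(p)=p/|p|$ be the vortex map on the disc
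$\Omega\subset\R^2$ of radius $l$ centered at the origin. The area
$\Ab(u,\Omega)$ of its graph is defined by $L^1$-relaxation from maps of class
$C^1$. Bellettini, Elshorbagy and Scala \cite{BES1,BES3} showed that
\begin{equation}\label{eq:vortex}
\Ab(u,\Omega)=\int_\Omega\sqrt{1+|\nabla u|^2}\,dp+2\inf_{X_l}\F_l ,
\end{equation}
and in \cite{BES2} they analysed the minimum problem in the last term.
Depending on $l$, it leads either to half of a ``catenoid'' forced to contain a
segment, or to two half-discs. Our purpose is to give a short proof of the two
main theorems of \cite{BES2}. Formula \eqref{eq:vortex} serves only as motivation.

We write $(x,y,z)$ for points of $\R^3$, and set
\[
R_l:=(0,l)\times(-1,1),\qquad R:=(0,2l)\times(-1,1),\qquad
\varphi(x,y):=\sqrt{(1-y^2)_+}.
\]
The Dirichlet boundary $\partial_DR$ is $\partial R$ without its open upper
side. For a function $h$ on $[0,l]$ or $[0,2l]$, we denote by $SG_h$ the part
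of $R_l$ or $R$ where $y<h(x)$, and by $G_h$ the graph of $h$ over the open
interval. For a scalar $BV$ function $\psi$ and a Borel set $B$, let
\[
\A(\psi,B):=\int_B\sqrt{1+|\nabla\psi|^2}\,dx\,dy,\qquad
\Ab(\psi,B):=\A(\psi,B)+|D^s\psi|(B).
\]
The class $X_l$ consists of the pairs
$(h,\psi)\in L^\infty([0,l];[-1,1])\times BV(R_l;[0,1])$ with $\psi=0$ outside
$SG_h$. The class $\Xc$ consists of the pairs $(h,\psi)$ such that
$h:[0,2l]\to[-1,1]$ is convex, $h(x)=h(2l-x)$, $\psi\in BV(R;[0,1])$, and
$\psi=0$ outside $SG_h$. On these classes one defines, respectively,
\begin{align*}
\F_l(h,\psi)&:=\Ab(\psi,R_l)-|R_l\setminus SG_h|
 +\int_{\partial R_l\setminus\{x=l\}}|\psi-\varphi|\,d\mathcal H^1,\\
\F_{2l}(h,\psi)&:=\Ab(\psi,R)-|R\setminus SG_h|
 +\int_{\partial R}|\psi-\varphi|\,d\mathcal H^1 .
\end{align*}
We write $h\equiv-1$ if $h=-1$ on the open interval. This forces $\psi=0$, and
$\F_{2l}(-1,0)=2\F_l(-1,0)=\pi$.

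The problem also has two unrelaxed formulations. Let
$\mathcal X_{D,\varphi}:=\{\psi\in W^{1,1}(R):\psi=\varphi\text{ on }\partial_DR\}$.
Let $S_{2l}$ be the set of injective Lipschitz curves $\sigma:(0,1)\to R$ with
$\sigma(0^+)=(0,1)$ and $\sigma(1^-)=(2l,1)$, and let $A_\sigma$ be the open
region between $\sigma$ and $\partial_DR$. Let $\widetilde{\mathcal H}_{2l}$ be
the set of continuous $h:[0,2l]\to[-1,1]$ with $h(0)=h(2l)=1$. Consider
\begin{align}
&\inf\{\A(\psi,A_\sigma):\ \sigma\in S_{2l},\ \psi\in\mathcal X_{D,\varphi},\
 \psi=0\text{ on }\sigma((0,1))\},\label{eq:curve}\\
&\inf\{\A(\psi,SG_h):\ h\in\widetilde{\mathcal H}_{2l},\
 \psi\in\mathcal X_{D,\varphi},\ \psi=0\text{ on }G_h\}.\label{eq:graph}
\end{align}
Vanishing on a curve is meant $\mathcal H^1$-a.e., for the precise
representative of $\psi$ in $R$ and for its trace on $\partial R$.

The following statements are Theorems 1.1 and 1.2 of \cite{BES2}.\footnote{We
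take the support condition on $\psi$ and the definition of $G_h$ from Section~3
of the arXiv version of \cite{BES2}, and we correct a misprint in the formula for
$\sigma^\star$.}

\begin{theorem}\label{teo:1}
The functional $\F_{2l}$ attains its minimum on $\Xc$. Every minimizer
$(h,\psi)$ has the following properties.
\begin{itemize}
\item[(1)] $\psi(x,y)=\psi(2l-x,y)$.
\item[(2)] If $h\not\equiv-1$, then:
\begin{itemize}
\item[(2i)] $h$ is continuous on $[0,2l]$, with $h(0)=h(2l)=1$, and it is
analytic and larger than $-1$ in $(0,2l)$;
\item[(2ii)] $\psi$ is analytic and positive in $SG_h$;
\item[(2iii)] $\psi$ is continuous on $\overline{SG_h}$, equals $\varphi$ on
$\partial_DR$ and vanishes on $G_h$, and $\F_{2l}(h,\psi)=\A(\psi,SG_h)$;
\item[(2iv)] $\psi<\varphi$ in $R$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}\label{teo:2}
The functional $\F_l$ attains its minimum on $X_l$, and the numbers
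$2\min_{X_l}\F_l$, $\min_{\Xc}\F_{2l}$, \eqref{eq:curve} and \eqref{eq:graph}
are equal. Moreover, there is $l_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $l<l_0$, then $\F_{2l}$ has a minimizer
$(h^\star,\psi^\star)\in\Xc$ satisfying (1) and (2i)--(2iv). This pair solves
\eqref{eq:graph}, its restriction to $\{x\le l\}$ minimizes $\F_l$, and
$(\sigma^\star,\psi^\star)$ solves \eqref{eq:curve}, where
$\sigma^\star(t):=(2lt,h^\star(2lt))$.
\item[(ii)] If $l\ge l_0$, then $h\equiv-1$, $\psi\equiv0$ minimizes both
$\F_l$ and $\F_{2l}$.
\end{itemize}
\end{theorem}

The main difficulty is the behaviour of $\psi$ at the free boundary $G_h$. In
\cite{BES2}, after a convexification of $h$, the minimizer is approximated by
smooth graphs of disc type, which are compared with solutions of parametric
Plateau problems. The resulting surface is shown to be Cartesian by means of
the Meeks--Yau embedding theorem and nodal arguments in the style of Rad\'o. A
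related problem, with general convex domains and positive Dirichlet data, is
treated by Bellettini, Marziani and Scala \cite{BMS}.

Our proof replaces this construction with three observations on the solid
$\{|z|<\psi(x,y)\}$.
\begin{itemize}
\item For a nondegenerate minimizer, the solid lies between the classical
catenoid and the cylinder. This gives the Dirichlet condition, corners
included, and keeps the free boundary in $\{y>0\}$.
\item Consequently, all requirements on the shape of the domain of $\psi$ can be
replaced by a single one: it must contain the lower half of $R$. This leads to
a functional $J_0$ of $\psi$ alone.
\item Minimizers of $J_0$ are nonincreasing in $y$ for $y>0$. Hence the solid
is bounded there by a graph $y=g(x,z)$, and $h=g(\cdot,0)$. Regularity of the
free boundary becomes \emph{interior} regularity of $g$.
\end{itemize}

Several ingredients are not new. Comparison through unions and intersections is
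a standard device for perimeter minimizers. Lemma~\ref{lem:cat} is the classical
alternative between the catenoid and Goldschmidt's two discs (see
\cite[Ch.~IV]{Bliss}), which we prove in the $BV$ form needed here. The slicing
in Lemma~\ref{lem:proj} and the proof of (1) by reflection and analytic
continuation appear in \cite{BES2}. Steiner symmetrization is used in \cite{BMS}
to show that certain parametric solutions are graphs. No result of
\cite{BES1,BES2,BES3,BMS} is used in the proofs.

Section~\ref{sec:not} fixes the notation and recalls the standard tools.
Section~\ref{sec:prel} contains the comparison with the catenoid. The two
theorems are proved in Section~\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:not}

Sets and functions that agree almost everywhere are identified, and $P$ denotes
the perimeter. We use freely the basic theory of $BV$ functions \cite{AFP}, the
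planar isoperimetric inequality, the strong maximum principle and Hopf's lemma
\cite[Sec.~3.2]{GT}. We also need the following textbook results.
\begin{itemize}
\item[(A)] $\Ab(\psi,B)$ is the perimeter of the subgraph of $\psi$ in
$B\times\R$ \cite[Thm.~14.6]{Giusti}. For sets of locally finite perimeter,
$P(E\cup F;\cdot)+P(E\cap F;\cdot)\le P(E;\cdot)+P(F;\cdot)$ as measures
\cite[Lemma~12.22]{Maggi}.
\item[(B)] Steiner symmetrization in a given direction does not increase the
perimeter of a bounded set $E$. If the perimeter is finite and unchanged, then
almost every line in that direction meets $E$ in an interval
\cite[Thm.~14.4]{Maggi}.
\item[(C)] Let $U\subset\R^2$ be bounded and open. If $f\in BV(U)$ minimizes
$\Ab(\cdot,U)$ under compactly supported perturbations, then $f$ is analytic
and solves the minimal surface equation in $U$ \cite[Thm.~14.13]{Giusti}.
\end{itemize}

We extend functions on $R$ by $\varphi$, and so work in the class
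\[
\B:=\{\psi\in BV_{\rm loc}(\R^2;[0,1]):\ \psi=\varphi\text{ outside }R\}.
\]
The element of $\B$ that vanishes in $R$ is denoted by $0$, and $\{\psi>0\}$
always stands for a subset of $R$. For $\psi\in\B$ put
\[
I(\psi,B):=\Ab(\psi,B\cap\overline R)-|B\cap R|,\qquad I(\psi):=I(\psi,\R^2).
\]
The jump of $\psi$ across $\partial R$ is included in $I$, so that
$\F_{2l}(h,\psi)=I(\psi)+|SG_h|$. If $\psi=0$ in $R\setminus A$ for a measurable
set $A\subset R$, then $\nabla\psi=0$ a.e.\ in $R\setminus A$, whence
\begin{equation}\label{eq:IA}
I(\psi)+|A|=\A(\psi,A)+|D^s\psi|(\overline R).
\end{equation}

\begin{definition}[\textbf{The functionals $J_s$}]
For $s\in[-1,1]$ and $\psi\in\B$ we set
\[
T_s:=R\cap\{y<s\},\qquad J_s(\psi):=I(\psi)+|\{\psi>0\}\cup T_s|,\qquad
J:=J_{-1}.
\]
\end{definition}

By (A), for all $\psi,\chi\in\B$ and all Borel sets $B$,
\begin{align}
I(\psi\vee\chi,B)+I(\psi\wedge\chi,B)&\le I(\psi,B)+I(\chi,B),\label{eq:subI}\\
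J_s(\psi\vee\chi)+J(\psi\wedge\chi)&\le J_s(\psi)+J(\chi).\label{eq:subJ}
\end{align}
To $\psi\in\B$ we associate the solid
$E_\psi:=\{(x,y,z):-1<x<2l+1,\ |z|<\psi(x,y)\}$. Over $\overline R$, the
subgraph of $\psi$ has perimeter $|R\setminus\{\psi>0\}|$ in $\{z=0\}$, hence
$J(\psi)$ in $\{z>0\}$. Reflecting, we get
\begin{equation}\label{eq:per}
P(E_\psi;[0,2l]\times\R^2)=2J(\psi).
\end{equation}
The rest of the perimeter of $E_\psi$ does not depend on $\psi$.

\section{Preliminary results on the functionals $J_s$}\label{sec:prel}

\begin{lemma}[\textbf{Projection onto the half-discs}]\label{lem:proj}
Let $\psi\in\B$ vanish in $R\setminus A$. Suppose that for a.e.\ $y\in(-1,1)$
the function $\psi(\cdot,y)$ vanishes on a subset of $(0,2l)$ of positive
length. Then $I(\psi)+|A|\ge\pi$, with strict inequality if $|A|>0$.
\end{lemma}

\begin{proof}
The variation of $\psi(\cdot,y)$ on $\R$ is at least $2\sqrt{1-y^2}$ for a.e.\
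$y\in(-1,1)$, so $|D_x\psi|(\overline R)\ge\pi$. By \eqref{eq:IA},
$I(\psi)+|A|\ge|D_x\psi|(\overline R)$, strictly if $|A|>0$.
\end{proof}

\begin{lemma}[\textbf{The catenoid}]\label{lem:cat}
Suppose that $J(\psi_0)\le\pi$ for some $\psi_0\in\B\setminus\{0\}$. Then there
is $a\in(0,1)$ with $a\cosh(l/a)=1$ such that the function $c\in\B$ given in $R$ by
\[
c(x,y):=\sqrt{(r(x)^2-y^2)_+},\qquad r(x):=a\cosh\frac{x-l}{a},
\]
minimizes $J$ on $\B$. The only other possible minimizer is $0$.
\end{lemma}

\begin{proof}
Given $\psi\in\B$, let $\pi v(x):=2\int_\R\psi(x,y)\,dy$ be the area of the
section of $E_\psi$ at $x$. Thus $v\in BV_{\rm loc}(\R)$ and $v=1$ outside
$[0,2l]$. For a Borel set $B\subset[0,2l]$, slicing and the isoperimetric
inequality give
\[
|D_x1_{E_\psi}|(B\times\R^2)\ge\pi|Dv|(B),\qquad
|D_{(y,z)}1_{E_\psi}|(B\times\R^2)\ge\pi\int_B2\sqrt v\,dx .
\]
Hence the measure $B\mapsto P(E_\psi;B\times\R^2)$ dominates the total variation
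of the vector measure $\pi(Dv,2\sqrt v\,dx)$. By \eqref{eq:per},
\begin{equation}\label{eq:slice}
J(\psi)\ge\frac\pi2\Big(\int_0^{2l}\sqrt{4v+v'^2}\,dx+|D^sv|([0,2l])\Big).
\end{equation}
Let $b:=\essinf_\R\sqrt v\in[0,1]$ and
$\Phi_b(t):=\int_{b^2}^t\sqrt{1-b^2/\tau}\,d\tau$. The Cauchy--Schwarz
inequality yields $\sqrt{4v+v'^2}\ge2b+\Phi_b'(v)|v'|$. Since $0\le\Phi_b'\le1$
and $\essinf\Phi_b(v)=0$,
\begin{equation}\label{eq:gamma}
J(\psi)\ge\frac\pi2\big(4bl+|D(\Phi_b\circ v)|(\R)\big)
\ge\pi\big(2bl+\Phi_b(1)\big)=:\gamma(b).
\end{equation}
For $b=0$ this reads $J(\psi)\ge\pi$, and the inequality is strict unless $v=0$
in $(0,2l)$, that is, unless $\psi=0$. The hypothesis therefore implies that the
continuous function $\gamma$ attains its minimum over $[0,1]$ at some $a>0$. The
derivative
\[
\gamma'(b)=2\pi\big(l-b\arccosh(1/b)\big)
\]
is strictly convex, and positive at $b=1$. So $a<1$, $a\cosh(l/a)=1$, and $a$ is
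the only minimum point in $(0,1]$. For $\psi=c$ we have $v=r^2$, and
\eqref{eq:slice} and \eqref{eq:gamma} are equalities. Hence
$\min J=J(c)=\gamma(a)$.

Now let $\psi\ne0$ be a minimizer. Then $b=a$ and equality holds throughout.
Since $\sup\Phi_a'<1$ on bounded intervals, $D^sv=0$. Equality in the
Cauchy--Schwarz inequality means that $\rho:=\sqrt v$ satisfies
$|\rho'|=\sqrt{\rho^2/a^2-1}$ a.e.\ in $(0,2l)$. Thus $a\arccosh(\rho/a)$ is
$1$-Lipschitz on $[0,2l]$. It equals $l$ at both endpoints and vanishes
somewhere, so it is $|x-l|$, and $\rho=r$. In particular, all nonzero minimizers
have the same integral over $R$. By \eqref{eq:subJ}, $\psi\vee c$ is one of
them, and so $\psi=\psi\vee c=c$.
\end{proof}

From now on $a$, $r$ and $c$ are as in Lemma~\ref{lem:cat}.

\begin{lemma}[\textbf{Comparison with the catenoid}]\label{lem:comp}
Let $s>-1$, and let $\psi\in\B$ satisfy $J_s(\psi)\le\pi$. Then
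Lemma~\ref{lem:cat} applies, $J(\psi\wedge c)<\pi$, and
\[
J_s(\psi\vee c)\le J_s(\psi),\qquad\text{with equality only if }\psi\ge c .
\]
\end{lemma}

\begin{proof}
We have $\psi\ne0$, because $J_s(0)>\pi$, and $J(\psi)\le J_s(\psi)\le\pi$. So
Lemma~\ref{lem:cat} applies. Next, $J_s(\psi\vee c)>J(c)$. This follows from
that lemma if $\psi\vee c\ne c$, and otherwise from the fact that $c$ vanishes
on an open part of $T_s$. The inequality
\[
J_s(\psi\vee c)+J(\psi\wedge c)\le J_s(\psi)+J(c)
\]
now gives $J(\psi\wedge c)<\pi$, and in particular $\psi\wedge c\ne0$. By
Lemma~\ref{lem:cat}, $J(\psi\wedge c)\ge J(c)$, with equality only if
$\psi\wedge c=c$. The same inequality then gives the last assertion.
\end{proof}

\section{Proof of Theorems \ref{teo:1} and \ref{teo:2}}\label{sec:proof}

\subsection{Existence and regularity of minimizers of $J_0$}

Sublevel sets of $J_0$ are compact in $L^1(R)$, because
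$|D\psi|(\overline R)\le I(\psi)+|R|$. The functional $I$ is lower
semicontinuous, since up to a constant it is the relaxed area over a bounded
open neighbourhood of $\overline R$. The term $|\{\psi>0\}\cup T_0|$ is lower
semicontinuous by Fatou's lemma. Therefore the minimum
\[
\mu=\mu(l):=\min_{\B}J_0
\]
is attained.

\begin{theorem}[\textbf{Regularity}]\label{teo:reg}
Suppose that $\mu\le\pi$, and let $\psi$ minimize $J_0$. Then there is $h$ such
that $(h,\psi)\in\Xc$, $\F_{2l}(h,\psi)=\mu$, and properties (1) and
(2i)--(2iv) hold. Moreover, $\psi\in W^{1,1}(R)$, $h$ is Lipschitz, and
$r\le h<1$ in $(0,2l)$.
\end{theorem}

\begin{proof}
\textit{Step 1: $c\le\psi\le\varphi$.}
The first inequality follows from minimality and Lemma~\ref{lem:comp} with
$s=0$. For the second, put $w:=(\psi-\varphi)_+$. In $R$ we have
$\sqrt{1+|p|^2}\ge\sqrt{1-y^2}-yp_2$ for all $p\in\R^2$, with equality at
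$p=\nabla\varphi$. Also $|D^sw|\ge-y\,D^s_yw$, as $w$ is supported in
$\overline R$. Hence
\[
I(\psi\vee\varphi)=I(\varphi+w)\ge I(\varphi)-\int y\,dD_yw
=I(\varphi)+\int w .
\]
By \eqref{eq:subI}, $J_0(\psi\wedge\varphi)\le J_0(\psi)-\int w$, so $w=0$.

\medskip
\textit{Step 2: $\psi$ is nonincreasing in $y$ for $y>0$.}
Let $\psi_e(x,y):=\psi(x,|y|)$, and let $\psi^*(x,\cdot)$ be the symmetric
decreasing rearrangement of $\psi_e(x,\cdot)$. Then $E_{\psi^*}$ is the Steiner
symmetral of $E_{\psi_e}$ in the $y$ direction, $\psi^*\in\B$, and
$|\{\psi^*>0\}|=|\{\psi_e>0\}|$. Write $I^\pm:=I(\cdot,\{\pm y>0\})$. Even
functions do not jump across $\{y=0\}$, so (B) and \eqref{eq:per} give
\begin{equation}\label{eq:steiner}
I^+(\psi^*)\le I^+(\psi).
\end{equation}
If equality holds, almost all sections of $E_{\psi_e}$ in the $y$ direction are
intervals. They are also symmetric, so $\psi_e=\psi^*$, which is the claim.

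To prove equality, consider the two elements of $\B$ given by
\[
\chi_1(x,y):=\begin{cases}\psi^*(x,y)&\text{if }y>0,\\
(\psi\vee\psi^*)(x,y)&\text{if }y<0,\end{cases}
\qquad
\chi_2(x,y):=\begin{cases}(\psi\wedge\psi^*)(x,-y)&\text{if }y>0,\\
\psi(x,y)&\text{if }y<0.\end{cases}
\]
In $\{y>0\}$ both vanish wherever $\psi^*$ does. Thus
$|\{\chi_i>0\}\cup T_0|\le|\{\psi>0\}\cup T_0|$, and minimality gives
$I(\psi)\le I(\chi_i)$. Let $\tau^\pm$ be the traces of $\psi$ on $\{y=0\}$ from
above and from below. The trace of $\psi^*$ is
$\tau^*=\esssup_{y>0}\psi(\cdot,y)\ge\tau^+$. Hence the jump of each $\chi_i$
across $\{y=0\}$ has size $(\tau^--\tau^*)_+\le|\tau^--\tau^+|$. Using
\eqref{eq:subI} in $\{y<0\}$ and $I^-(\psi^*)=I^+(\psi^*)$, we obtain
\begin{align*}
2I(\psi)&\le I(\chi_1)+I(\chi_2)\\
&\le I^+(\psi^*)+I^-(\psi\vee\psi^*)+I^-(\psi\wedge\psi^*)+I^-(\psi)
 +2I(\psi,\{y=0\})\\
&\le2I^+(\psi^*)+2I^-(\psi)+2I(\psi,\{y=0\}).
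\end{align*}
This is the reverse of \eqref{eq:steiner}.

\medskip
\textit{Step 3: A minimal graph across the free boundary.}
On $U:=(0,2l)\times(-\frac a2,\frac a2)$ define
\[
g(x,z):=|\{y>0:\psi(x,y)>|z|\}|=\int_0^\infty1_{E_\psi}(x,y,z)\,dy .
\]
Then $g\in BV(U)$, and $g$ is even in $z$ and nonincreasing in $|z|$. By Step~2,
for a.e.\ $(x,z)\in U$ and a.e.\ $y>0$,
\begin{equation}\label{eq:inverse}
|z|<\psi(x,y)\iff y<g(x,z).
\end{equation}
By Step~1,
\begin{equation}\label{eq:gbounds}
\tfrac a2<\sqrt{r(x)^2-z^2}\le g(x,z)\le\sqrt{1-z^2}.
\end{equation}

We claim that $g$ minimizes the area in $U$. Let $\tilde g\in BV(U)$ agree with
$g$ outside a compact subset of $U$. By truncation we may assume
$\frac a2\le\tilde g\le1$. Let $E$ be obtained from $E_\psi$ by replacing
$\{0<y<g\}$ with $\{0<y<\tilde g\}$ over $U$. The Steiner symmetral of $E$ in the
$z$ direction is $E_\chi$ for some $\chi\in\B$, and $\chi=\psi$ in $T_0$. Hence
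$J_0(\chi)-J_0(\psi)=J(\chi)-J(\psi)$. By \eqref{eq:per}, (B) and (A),
\[
0\le2J_0(\chi)-2J_0(\psi)=P(E_\chi)-P(E_\psi)\le P(E)-P(E_\psi)
=\Ab(\tilde g,U)-\Ab(g,U).
\]
This proves the claim. By (C), $g$ is analytic in $U$ and
\begin{equation}\label{eq:mse}
(1+g_z^2)g_{xx}-2g_xg_zg_{xz}+(1+g_x^2)g_{zz}=0 .
\end{equation}

\medskip
\textit{Step 4: The function $h$.}
Set $h:=g(\cdot,0)$, which is analytic in $(0,2l)$. By \eqref{eq:gbounds},
$r\le h\le1$. Thus $h$ extends continuously with $h(0)=h(2l)=1$, and (2i) holds.

Differentiating \eqref{eq:mse}, we see that $g_z$ solves a linear elliptic
equation without a term of order zero. In $U\cap\{z>0\}$ we have $g_z\le0$, and
$g_z=0$ on $\{z=0\}$. Moreover $g_z\not\equiv0$, since otherwise
$g(x,z)=h(x)\to1$ as $x\to0$, against \eqref{eq:gbounds}. The strong maximum
principle and Hopf's lemma give $g_z<0$ for $z>0$ and $g_{zz}(x,0)<0$. On
$\{z=0\}$, equation \eqref{eq:mse} becomes
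\[
h''=-(1+h'^2)\,g_{zz}(\cdot,0)>0 .
\]
So $h$ is strictly convex, and $h<1$ in $(0,2l)$. Since $h\ge r$ with equality
at the endpoints, convexity gives $r'(0)\le h'\le r'(2l)$. Hence $h$ is Lipschitz.

\medskip
\textit{Step 5: Proof of (2ii)--(2iv).}
Letting $z\to0$ in \eqref{eq:inverse}, we find $\{\psi>0\}\cup T_0=SG_h$.
Therefore $\mu=I(\psi)+|SG_h|=\F_{2l}(h,\psi)$. Every $\chi\in\B$ that vanishes
in $R\setminus SG_h$ satisfies $\mu\le J_0(\chi)\le I(\chi)+|SG_h|$. Since
truncation to $[0,1]$ does not increase the area, (C) applies to $\psi$ in the
connected open set $SG_h$. So $\psi$ is analytic there, and positive by the
strong maximum principle. This is (2ii).

Take the representative of $\psi$ that is analytic in $SG_h$, zero in
$R\setminus SG_h$, and equal to $\varphi$ outside $R$. It is continuous at
$\partial R$ by Step~1, because $c$ and $\varphi$ are continuous and agree on
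$\partial R$. For a.e.\ small $\eps>0$, \eqref{eq:inverse} gives $\psi\le\eps$ in
the open set $R\cap\{y>g(x,\eps)\}$. This set contains $G_h$, as $g_z<0$ for
$z>0$. Hence $\psi$ is continuous at $G_h$ as well. The measure $D^s\psi$ is
concentrated on the rectifiable curves $G_h$ and $\partial R$, across which
$\psi$ does not jump, so it vanishes. Thus $\psi\in W^{1,1}(R)$, and
\eqref{eq:IA} completes the proof of (2iii).

If $\psi=\varphi$ at a point of $R$, that point lies in $SG_h$ and
$D^2\psi\le D^2\varphi$ there. The minimal surface equation then gives
$0\le(1+\psi_x^2)\varphi_{yy}<0$, which is absurd. This proves (2iv).

\medskip
\textit{Step 6: Symmetry.}
Reflect the left half and the right half of $\psi$ evenly across $\{x=l\}$. The
two resulting values of $J_0$ add up to at most $2\mu$, so both functions are
minimizers. Let $\tilde\psi$ be the first of them, and let $\tilde h$ be given
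for it by Steps 1--5. The analytic functions $h$ and $\tilde h$ agree on $(0,l)$,
hence everywhere. Likewise $\psi=\tilde\psi$ in $SG_h$. So $h$ and $\psi$ are
symmetric, and $(h,\psi)\in\Xc$.
\end{proof}

\subsection{A common lower bound}

\begin{definition}[\textbf{Admissible pairs}]
Let $A\subset R$ be measurable, and let $\psi\in\B$ vanish in $R\setminus A$. We
call $(A,\psi)$ admissible if there is $s\in[-1,1]$ such that $T_s\subset A$ and
almost every horizontal line at a height in $(s,1)$ meets $R\setminus A$ in a set
of positive length.
\end{definition}

\begin{prop}[\textbf{Lower bound}]\label{prop:lower}
Every admissible pair satisfies $I(\psi)+|A|\ge\min\{\pi,\mu\}$. If equality
holds and $|A|>0$, then $\mu\le\pi$, $\psi$ minimizes $J_0$, and $A=\{\psi>0\}$.
\end{prop}

\begin{proof}
If $|A|=0$, the left-hand side equals $\pi$. So we may assume $|A|>0$ and
$I(\psi)+|A|\le\pi$. Then $s>-1$ by Lemma~\ref{lem:proj}. Since
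$J_s(\psi)\le I(\psi)+|A|$, Lemma~\ref{lem:comp} applies.

We claim that $s\ge-a$. Otherwise $\psi\wedge c$ satisfies the hypothesis of
Lemma~\ref{lem:proj}: for $y>s$ by admissibility, and for $y\le s$ because
$c(\cdot,y)$ vanishes near $x=l$. This gives $J(\psi\wedge c)\ge\pi$, against
Lemma~\ref{lem:comp}.

As $c>0$ for $|y|<a$, the claim shows that $T_0\subset T_s\cup\{c>0\}$. Therefore
\[
\mu\le J_0(\psi\vee c)\le J_s(\psi\vee c)\le J_s(\psi)\le I(\psi)+|A|\le\pi .
\]
If $I(\psi)+|A|=\mu$, then $\psi\ge c$ by Lemma~\ref{lem:comp}, and so $\psi$
minimizes $J_0$. By Theorem~\ref{teo:reg}, $\psi>0$ in $T_0$. Hence
$I(\psi)+|\{\psi>0\}|=\mu$, and $A=\{\psi>0\}$.
\end{proof}

\subsection{Conclusion of the proofs}

\textit{The four infima are at least $\min\{\pi,\mu\}$.}
By Proposition~\ref{prop:lower}, it suffices to associate to each competitor an
admissible pair whose energy $I(\psi)+|A|$ is not larger.

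A subgraph $A=SG_h$ satisfies the condition in the definition, with
$s=\essinf h$. This settles $\F_{2l}$. It also settles $2\F_l$, which equals
$I(\psi)+|SG_h|$ after even reflection of $(h,\psi)$ across $\{x=l\}$. A region
$A=A_\sigma$ satisfies the condition with $s$ the least height of $\sigma$.
Indeed, $T_s\subset A_\sigma$, while the Jordan domain between $\sigma$ and the
upper side of $R$ is open and meets every horizontal line at a height in $(s,1)$.

Now let $\psi$ be a competitor in \eqref{eq:curve} or \eqref{eq:graph}, with
region $A$. By truncation we may assume $0\le\psi\le1$. On almost every
horizontal or vertical segment across $\overline R$, the precise representative
of $\psi$ is absolutely continuous \cite[Sec.~4.9.2]{EG} and vanishes at all
points of the free curve. Hence $\psi1_A\in W^{1,1}(R)$, with gradient
$1_A\nabla\psi$. Its trace is $\varphi$ on all of $\partial R$, because a point
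of the open upper side lies either on the free curve or outside $\overline A$.
So $(A,\psi1_A)$ is admissible, and its energy is $\A(\psi,A)$ by \eqref{eq:IA}.

\medskip
\textit{The four infima are at most $\min\{\pi,\mu\}$.}
If $\mu\le\pi$, the pair $(h,\psi)$ of Theorem~\ref{teo:reg} attains the value
$\mu$ in all four problems. For $2\F_l$ we take its restriction to $\{x\le l\}$.
For \eqref{eq:curve} we take $\sigma(t)=(2lt,h(2lt))$, which belongs to $S_{2l}$
because $h$ is Lipschitz and $|h|<1$ in $(0,2l)$.

The value $\pi$ is attained by $2\F_l$ and $\F_{2l}$ at $(-1,0)$. For
\eqref{eq:curve} and \eqref{eq:graph}, let $d(x):=\min\{x,2l-x\}$ and, for small
$\eps>0$,
\[
\psi_\eps:=\Big(\varphi-\frac d\eps\Big)_+,\qquad
h_\eps:=\max\Big\{1-\frac{d^2}{2\eps^2},\,\eps-1\Big\}.
\]
Where $\psi_\eps>0$ we have $y<\sqrt{1-d^2/\eps^2}\le h_\eps$. Thus
$(h_\eps,\psi_\eps)$ gives a competitor in both problems, and
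\[
\A(\psi_\eps,SG_{h_\eps})\le\int_R|\partial_x\psi_\eps|
+\int_R|\partial_y\psi_\eps|+|SG_{h_\eps}|=\pi+O(\eps).
\]
We conclude that all four infima equal $\min\{\pi,\mu\}$, and that those of
$\F_l$ and $\F_{2l}$ are attained.

\begin{proof}[Proof of Theorem \ref{teo:1}]
Existence has just been shown. Let $(h,\psi)$ be a minimizer. If $h\equiv-1$,
then $\psi=0$ is symmetric. Otherwise $|SG_h|>0$, and by
Proposition~\ref{prop:lower} we have $\mu\le\pi$, $\psi$ minimizes $J_0$, and
$SG_h=\{\psi>0\}$ up to a null set. Hence $h$ agrees a.e.\ with the function
given by Theorem~\ref{teo:reg}. As $h$ is convex and at most $1$, the two agree
on all of $[0,2l]$. That theorem now gives (1) and (2i)--(2iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:2}]
It remains to find $l_0$. By \eqref{eq:IA}, $J_0(\psi)$ is the total variation on
$\overline R$ of the vector measure $(D_x\psi,D_y\psi,1_A\,dx\,dy)$, where
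$A=\{\psi>0\}\cup T_0$. For $\lambda>1$, the stretching
$\psi\mapsto\psi(\cdot/\lambda,\cdot)$ is a bijection between the classes $\B$
for $l$ and for $\lambda l$. It preserves the first component of this measure
and multiplies the other two by $\lambda$. Since $|A|>0$,
\[
\mu(l)<\mu(\lambda l)\le\lambda\mu(l).
\]
So $\mu$ is continuous and strictly increasing. Furthermore,
$2l=|T_0|\le\mu(l)\le J_0(\varphi)=2\pi l$. Hence there is a unique $l_0>0$ with
$\mu(l_0)=\pi$. For $l\le l_0$ the common infimum is $\mu$, and the pair of
Theorem~\ref{teo:reg} attains it in all four problems. This gives (i). For
$l\ge l_0$ the common infimum is $\pi$, which gives (ii).
\end{proof}

\begin{remark}[\textbf{The threshold}]
At $l=l_0$ there are both degenerate and nondegenerate minimizers. For $l>l_0$,
Proposition~\ref{prop:lower} shows that only the degenerate one is left, and
that \eqref{eq:curve} and \eqref{eq:graph} are not attained. By (2iv), $\varphi$
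does not minimize $J_0$ when $l=\frac12$, so $l_0>\frac12$, as noted in
\cite{BES2}. On the other hand, Lemma~\ref{lem:comp} gives $J(c)<\pi$ at $l=l_0$.
Thus $l_0$ is smaller than Goldschmidt's threshold, approximately $0.528$, at
which the catenoid and the two discs have the same area.
\end{remark}

\end{document}
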